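\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathcal H}
\newcommand{\hH}{\hat{\mathcal H}}
\newcommand{\KK}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\Ind}{Ind}
\swapnumbers\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Lusztig's Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Involution modules with unequal parameters]{On involution modules with unequal parameters and a conjecture of Lusztig}
\author{Claude}
\date{Autonomous unpublished manuscript}

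\begin{abstract}
Let $(W,S)$ be a Coxeter system with a diagram automorphism $\ast$ of order at most $2$. Lusztig conjectured that the Lusztig--Vogan Hecke module on the twisted involutions is isomorphic to the left ideal generated by $X_\emptyset=\sum_{w^\ast=w}u^{-\ell(w)}T_w$. This is known for equal parameters, over any field in which $u\ne0,\pm1$. We show that for a positive weight function $L$ the statement holds if and only if $L(s)=L(t)$ whenever $s,t\in S$ are fixed by $\ast$ and the order of $st$ is finite and divisible by $4$. Under this condition we determine the kernel and image of Lusztig's map over every commutative ring. We also classify, for all $(W,S,\ast,L)$, the modules of Lusztig--Vogan shape with arbitrary coefficients, and realise each as an explicit left ideal. This gives new modules for all weight functions in types $B_n$, $\tilde B_n$ and $\tilde C_n$, among them a Gelfand model in type $B_n$. In type $F_4$ with unequal weights no such module exists.
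\end{abstract}
\maketitle

\section{Introduction}

Let $(W,S)$ be any Coxeter system. We write $\ell$ for the length function, $\le$ for the Bruhat order and $m_{st}$ for the order of $st$. Fix an automorphism $\ast$ of $W$ with $\ast^2=\id$ and $S^\ast=S$.

Let $R$ be a commutative ring. Let $u_s$ $(s\in S)$ be units of $R$ such that $u_{s^\ast}=u_s$, and $u_s=u_t$ whenever $s,t$ are conjugate. Let $\HH$ be the Iwahori--Hecke algebra over $R$ with basis $\{T_w\}$ and quadratic relations $(T_s+1)(T_s-u_s^2)=0$. The formal, possibly infinite, sums $\sum_wc_wT_w$ form a left $\HH$-module $\hH$. As usual we also call its submodules left ideals. Let $u_w$ be the product of the $u_s$ along a reduced word for $w$.

\begin{dfn}
Put $I_\ast:=\{z\in W\mid z^\ast=z^{-1}\}$, $W^\ast:=\{w\in W\mid w^\ast=w\}$ and
$$X_\emptyset:=\sum_{w\in W^\ast}u_w^{-1}T_w\in\hH .$$
\end{dfn}

On the free $R$-module $M$ with basis $\{a_z\mid z\in I_\ast\}$ consider the operators
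\begin{equation}\label{LV}
T_sa_z=\begin{cases}
u_sa_z+(u_s+1)a_{sz}&\text{if }sz=zs^\ast>z,\\
(u_s^2-u_s-1)a_z+(u_s^2-u_s)a_{sz}&\text{if }sz=zs^\ast<z,\\
a_{szs^\ast}&\text{if }sz\ne zs^\ast>z,\\
(u_s^2-1)a_z+u_s^2a_{szs^\ast}&\text{if }sz\ne zs^\ast<z.
\end{cases}
\end{equation}

\begin{thm}[\cite{LV}, {\cite[Theorem 0.1]{Lu1}}]\label{LVthm}
If all the $u_s$ are equal, then \eqref{LV} makes $M$ an $\HH$-module.
\end{thm}

\begin{conj}[{\cite[3.4(a)]{Lu2}}]\label{LC}
Let $R=\mathbb Q(u)$ and $u_s=u$ for all $s$. Then $a_1\mapsto X_\emptyset$ extends to an isomorphism $M\cong\HH X_\emptyset$.
\end{conj}

Hu and Zhang \cite{HZ} proved this for $W=\Sym_n$ and $\ast=\id$. Lusztig \cite{Lu3} then proved it for all $(W,S,\ast)$. Hu and Sun \cite{HS} extended his theorem to $\Z[u^{\pm1},(u^2-1)^{-1}]$ and to every field in which $u\ne0,\pm1$. All these results concern equal parameters.

Here we remove the restrictions on both the parameters and the ring. By a \emph{weight function} $L$ we mean the case $R=\C(u)$, $u_s=u^{L(s)}$, with positive integers $L(s)$. The decisive condition is
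\begin{equation}\label{E}
u_s=u_t\quad\text{whenever $s^\ast=s$, $t^\ast=t$ and $m_{st}$ is a finite multiple of $4$.}
\end{equation}
Our results are the following.
\begin{enumerate}
\item For a weight function, the statement of Conjecture \ref{LC} holds \emph{if and only if} \eqref{E} holds. If $W$ is finite and \eqref{E} fails, then $\dim\HH X_\emptyset>|I_\ast|$ (Theorem \ref{main}).
\item Under \eqref{E}, the module $M$ and a map $M\to\hH$ with $a_1\mapsto X_\emptyset$ exist over every commutative ring. We find the kernel, the image and $\HH X_\emptyset$ explicitly, including at $u_s=\pm1$ (Theorem \ref{ring}).
\item Allow the nonzero coefficients in \eqref{LV} to depend freely on $s$ and $z$, as in Definition \ref{invmod}. For every $(W,S,\ast)$ and every weight function we classify the resulting \emph{involution modules}. Each of them satisfies Conjecture \ref{LC} once the coefficients of $X_\emptyset$ are twisted by a multiplicative function (Theorem \ref{class}).
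\end{enumerate}
By (3) the conjecture can be repaired for all weight functions in all irreducible finite and affine types except $F_4$ and $\tilde F_4$. In those two types there is no involution module with unequal weights (Corollary \ref{types}). In type $B_n$ the repaired ideal contains every simple module exactly once (Theorem \ref{gelfand}), as $\HH X_\emptyset$ does for $\Sym_n$. We do not determine the decomposition of $\HH X_\emptyset$ itself when \eqref{E} fails.

Several ideas come from earlier work. Our map into $\hH$ is a reformulation of Lusztig's map in \cite[\S1]{Lu3}, where the divisibility by powers of $u-1$ also appears. The triangularity argument is that of \cite{HS}. Checking braid relations on dihedral double cosets follows \cite{Lu1}. Marberg \cite{Mar} classified one-parameter variants of \eqref{LV} whose coefficients depend only on which of the four cases occurs. Gelfand models for one-parameter Hecke algebras of types $A$ and $B$ were built by other means in \cite{APR,MZ}.

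Section 2 shows that every involution module is a left ideal. Section 3 derives necessary conditions from parabolic subgroups of small rank, and Section 4 proves that they are sufficient. Section 5 treats type $B_n$. In Section 6 we return to $X_\emptyset$ and prove (1) and (2).

\section{Involution modules and left ideals}

Put $H_w:=u_w^{-1}T_w$ and $p_s:=u_s-u_s^{-1}$, so that $H_s^2=p_sH_s+1$. Put
$$D_s(\alpha):=1+p_s\alpha-\alpha^2=(u_s-\alpha)(\alpha+u_s^{-1}).$$
Then $1+\alpha H_s$ is invertible whenever $D_s(\alpha)$ is.

Let $\flat$ be the anti-automorphism $H_w\mapsto H_{w^{-1}}$. We identify $\sum c_wH_w\in\hH$ with the linear form $H_w\mapsto c_w$ on $\HH$. The action becomes $(hY)(h')=Y(h^\flat h')$. If $X\in\hH$ satisfies $X(h^\flat)=X(h)$ for all $h$, then
\begin{equation}\label{form}
\langle hX,h'X\rangle:=X(h^\flat h')=(hX)(h')
\end{equation}
is a nondegenerate symmetric form on $\HH X$, and each $H_s$ is self-adjoint.

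An \emph{$s$-edge} is a pair $z<z'$ in $I_\ast$ with $z'=sz=zs^\ast$ (a \emph{short} edge) or $z'=szs^\ast$ (a \emph{long} edge). We call $s$ its letter. For each $s$, every element of $I_\ast$ lies on exactly one $s$-edge. By \cite{Hul} there is a rank function $\rho$ on $I_\ast$ with $\rho(1)=0$ and $\rho(z')=\rho(z)+1$ on every edge. A \emph{chain to $z$} is an increasing path of edges from $1$ to $z$. Such a chain exists and has $\rho(z)$ edges.

For $J\subseteq S$ with $W_J$ finite, $w_J$ denotes the longest element. Let $\Omega$ be the set of $\ast$-orbits $\omega\subseteq S$ with $W_\omega$ finite. Then $W^\ast$ is a Coxeter group with simple reflections $w_\omega$ $(\omega\in\Omega)$, and $\ell$ is additive along its reduced words \cite[Appendix]{Lu4}.

A \emph{multiplier} is a function $x:\Omega\to R$ with $x_\omega=x_{\omega'}$ whenever $w_\omega$ and $w_{\omega'}$ are conjugate in $W^\ast$. We write $x_s$ for $x_{\{s\}}$. For $w\in W^\ast$ let $x_w$ be the product of the $x_\omega$ along a reduced word, and put
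$$X_x:=\sum_{w\in W^\ast}x_wH_w .$$
Thus $X_\emptyset$ corresponds to $x=1$. In the rest of this section $R$ is a field.

\begin{dfn}\label{invmod}
An \emph{involution module} is an $\HH$-module with a basis $\{a_z\mid z\in I_\ast\}$ such that on every $s$-edge $z<z'$
\begin{equation}\label{edge}
H_sa_z=\alpha a_z+\beta a_{z'},\qquad H_sa_{z'}=\gamma a_z+\alpha'a_{z'}.
\end{equation}
The scalars may depend on the edge. We require $\beta\gamma\neq0$, and $\alpha=0$ if the edge is long.
\end{dfn}

The quadratic relation is equivalent to $\alpha'=p_s-\alpha$ and $\beta\gamma=D_s(\alpha)$. So \eqref{edge} is determined by the \emph{label} $(\alpha,\beta)$ of the edge. Let $\lambda(m)$ denote the coefficient of $a_1$ in $m$.

\begin{lem}\label{tri}
Take a chain to $z$ with letters $s_1,\dots,s_k$, and put $h_z:=H_{s_k}\cdots H_{s_1}$. With products taken over the edges of the chain,
$$h_za_1\in\Bigl(\prod\beta\Bigr)a_z+\sum_{\rho(y)<k}Ra_y,\qquad
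\lambda(h_z^\flat a_y)=\delta_{yz}\prod\gamma\quad\text{if }\rho(y)\ge k .$$
\end{lem}

\begin{proof}
Each $H_s$ changes the rank by at most $1$. To change it by $k$ in $k$ steps one must cross an edge at every step, and the letters then force the given chain.
\end{proof}

\begin{prop}\label{embed}
Let $M$ be an involution module, and put $x_\omega:=\lambda(H_{w_\omega}a_1)$. Define $\mu:M\to\hH$ by $\mu(m)(h):=\lambda(h^\flat m)$. Then $\mu$ is an isomorphism of $M$ onto $\HH\mu(a_1)$. Moreover $\mu(a_1)=\sum_{w\in W^\ast}x_wH_w$, where $x_w=x_{\omega_1}\cdots x_{\omega_k}$ for every reduced word $w=w_{\omega_1}\cdots w_{\omega_k}$ in $W^\ast$.
\end{prop}

\begin{proof}
The map $\mu$ is $\HH$-linear, and $M=\HH a_1$ by Lemma \ref{tri}. If $m\ne0$, choose $z$ of minimal rank such that $a_z$ occurs in $m$. Then $\mu(m)(h_z)\ne0$, so $\mu$ is injective.

To compute $\mu(a_1)$ we use the auxiliary Hecke algebra over $\Z$ with basis $\{G_w\}$ and $G_s^2=G_s+1$. Its structure constants are nonnegative. Inspecting both ends of a short edge and of a long edge, we see that if $a_y$ occurs in $H_sa_z$, then $G_y$ occurs in $G_sG_zG_{s^\ast}$. By induction on $\ell(d)$, if $a_z$ occurs in $H_da_1$, then $G_z$ occurs in $G_dG_{(d^\ast)^{-1}}$.

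Let $J\subseteq S$ be $\ast$-stable, let $d$ be minimal in $W_Jd$, and let $z\in W_J$. The coefficient of $G_z$ in $G_dG_{(d^\ast)^{-1}}$ is the coefficient of $G_1$ in
$$G_{z^{-1}}G_dG_{(d^\ast)^{-1}}=G_{z^{-1}d}\,G_{(d^\ast)^{-1}}.$$
It vanishes unless $z^{-1}d=d^\ast$. As $d^\ast$ is also minimal in its coset, this equation forces $z=1$ and $d=d^\ast$.

Taking $J=\emptyset$ gives $\lambda(H_da_1)=0$ for $d\notin W^\ast$. For general $J$, the span $M_J$ of the $a_z$ with $z\in W_J$ and the span of the other $a_z$ are both stable under the subalgebra $\HH_J$. We have shown that the $M_J$-component of $H_da_1$ is a multiple of $a_1$. Hence
$$\lambda(H_yH_da_1)=\lambda(H_ya_1)\,\lambda(H_da_1)\qquad(y\in W_J).$$
Apply this with $J=\omega_1$ and $y=w_{\omega_1}$, and use induction on $k$. We get $\lambda(H_wa_1)=x_{\omega_1}\cdots x_{\omega_k}$, which is unchanged when $w$ is inverted.
\end{proof}

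\begin{rem}\label{values}
For $\ast$-stable $J$, the space $M_J$ is an involution module for $(W_J,J,\ast)$, and its function $x$ is the restriction of that of $M$.

If $s=s^\ast$, then $x_s$ is the $\alpha$ of the edge $1<s$. Hence $D_s(x_s)\ne0$.

If $\omega=\{s,s^\ast\}$ with $s\neq s^\ast$ and $m_{ss^\ast}=2k+1$, then $x_\omega$ is the $\alpha$ of either short edge ending at $w_\omega$. Indeed, the only contribution to $\lambda(H_{w_\omega}a_1)$ climbs $k$ long edges, stays put once and descends again, and $\beta\gamma=1$ on long edges.
\end{rem}

\section{Parabolic subgroups of small rank}

In Sections 3--5 we fix a weight function $L$ and work over $\KK:=\C(u)$. Put $[q]_\xi:=1+\xi+\dots+\xi^{q-1}$, and let $\mathsf U_m$ be the group of $m$th roots of unity.

Let $S=\{s,t\}$ and $m=m_{st}<\infty$. Then $\HH$ is split semisimple \cite[\S8.3]{GP}. Besides the one-dimensional modules, its simple modules are two-dimensional modules $E_j$ $(0<j<m/2)$, on which $H_sH_t$ has eigenvalues $e^{\pm2\pi\ii j/m}$. If $m$ is odd, then $H_{w_S}$ has eigenvalues $1$ and $-1$ on $E_j$. If $m$ is even, then $H_sH_t$ is diagonalisable on the regular module. Its multiset $Z$ of eigenvalues then consists of each element of $\mathsf U_m\setminus\{\pm1\}$ twice, together with
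$$(u_su_t)^{\pm1},\qquad -(u_s/u_t)^{\pm1}.$$
We shall also use that $\dim\HH X=\sum_E\dim E\cdot\operatorname{rank}(X|_E)$, summed over the simple modules, when $\HH$ is split semisimple.

\begin{lem}\label{even}
Let $S=\{s,t\}$, $\ast=\id$ and $m_{st}=m=2q\ge4$. Let $x$ be a multiplier with $D_s(x_s)D_t(x_t)\ne0$, and put $\xi:=x_sx_t$. Then $\dim\HH X_x\ge m+2=|I_\ast|$, with equality if and only if
\begin{equation}\label{xi}
\xi^{2q}=1,\qquad[q]_\xi\ne0,\qquad\text{and either $L(s)=L(t)$ or $[q]_{-\xi}\ne0$.}
\end{equation}
Suppose that \eqref{xi} holds. For $r\in S$ let $\bar r:=r$ if $q$ is even, and let $\bar r$ be the other letter if $q$ is odd. Then $\HH X_x$ is an involution module with the following labels. Long edges have label $(0,1)$, and the edge $1<r$ has label $(x_r,1)$. The $\bar s$-edge and the $\bar t$-edge ending at $w_S$ have the respective labels
$$(\xi^q/x_s,\ \kappa)\quad\text{and}\quad(\xi^q/x_t,\ 1),\qquad\text{where }\ \kappa:=\frac{\xi^{q-1}D_s(x_s)}{D_{\bar t}(\xi^q/x_t)} .$$
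\end{lem}

\begin{proof}
Write $X:=X_x$ and $g:=\xi H_sH_t$. Listing the elements of $W$ gives
\begin{equation}\label{factor}
X=(1+x_tH_t)\,[q]_g\,(1+x_sH_s).
\end{equation}
The outer factors are invertible. So $\dim\HH X=2m-\nu$, where $\nu$ counts the members $\zeta$ of $Z$ with $\xi\zeta\in\mathsf U_q\setminus\{1\}$.

If $\xi^m\ne1$, only members of $Z$ outside $\mathsf U_m$ can be counted. No two of these have a root of unity as their ratio, so $\nu\le1<m-2$. If $\xi^m=1$, the $q-1$ relevant values of $\zeta$ lie in $\mathsf U_m$. Each occurs twice in $Z$, except that $1$ does not occur, and $-1$ does not occur if $L(s)\ne L(t)$. Hence $\nu\le m-2$, with equality exactly under \eqref{xi}.

Now assume \eqref{xi}. For $r\in S$ let $r_1,r_2,\dots$ be the alternating sequence with $r_1=r$, so that $r_{q+1}=\bar r$. Put $D_r:=D_r(x_r)$ and $\alpha_r:=\xi^q/x_r$, and define
$$f^r_1:=(H_r-x_r)X=D_r\sum_{rw<w}x_r^{-1}x_wH_w,\qquad f^r_k:=H_{r_k}\cdots H_{r_2}f_1^r .$$
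For $w$ in this sum, $H_{r_k}\cdots H_{r_2}H_w$ is either a basis element of length $k-1+\ell(w)$, or $H_{w_S}$ multiplied by $c=k-1+\ell(w)-m$ alternating generators. In the second case it has a unique shortest term, of length $m-c$ and with coefficient $1$. It follows that, up to terms of greater length,
$$f_k^r\equiv D_rH_{r_k\cdots r_1}\quad(k\le q),\qquad f^r_{q+1}\equiv\alpha_rD_rH_{r_q\cdots r_1}.$$
On the other hand $f^r_k=(H_{r_k\cdots r_1}-x_rH_{r_k\cdots r_2})X$. By \eqref{form}, the $m+1$ vectors $X$ and $f^r_k$ $(r\in S,\ 1\le k\le q)$ are therefore pairwise orthogonal, with norms $1$ and $D_r$. The vectors $v^r:=f^r_{q+1}-\alpha_rf^r_q$ are orthogonal to all of them. The orthogonal complement is a non-isotropic line, since $\dim\HH X=m+2$.

Using $H_r=H_r^{-1}+p_r$ we compute
\begin{align*}
\langle v^s,v^t\rangle&=\langle f^s_{q+1},f^t_{q+1}\rangle=X\bigl((H_s-x_s)H_{w_S}(H_t-x_t)\bigr)\\
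&=\xi^q(x_s^{-1}+p_s-x_s)(x_t^{-1}+p_t-x_t)=\xi^{q-1}D_sD_t\ne0 .
\end{align*}
So $v^s$ and $v^t$ both span that line. The quadratic relation gives $\langle v^t,v^t\rangle=D_tD_{\bar t}(\alpha_t)$. Hence $D_{\bar t}(\alpha_t)\ne0$ and $v^s=\kappa v^t$. The required basis is $a_1:=X$, $a_{r_k\cdots r_1\cdots r_k}:=f^r_k$ $(k\le q)$ and $a_{w_S}:=v^t$.
\end{proof}

\begin{lem}\label{small}
Let $M$ be an involution module, with $x$ as in Proposition \ref{embed}.
\begin{enumerate}
\item[(a)] If $S=\{s,t\}$, $\ast=\id$ and $m=m_{st}$ is odd, then $x_s=x_t=\pm1$.
\item[(b)] If $S=\{s,t\}$, $s^\ast=t$ and $m=m_{st}<\infty$, then $x_S=1$ for $m$ even, and $x_S=\pm1$ for $m$ odd.
\item[(c)] If $W$ has type $A_3$, $\ast\ne\id$ and $s$ is the middle node, then $x_s=\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X:=\mu(a_1)$, so that $\dim\HH X=|I_\ast|$. In all three cases $L$ is constant.

(a) Here $|I_\ast|=m+1$. If $x_sx_t=0$, then $X$ is $1+x_sH_s$ or $1+x_tH_t$. It is then invertible, which is impossible. So the two reduced words for $w_S$ give $x_s=x_t=:c$.

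Put $X_r:=1+cH_r$. Counting right descents gives $X(1-X_s^{-1}-X_t^{-1})=c^mH_{w_S}-1$, that is,
$$X\,X_s^{-1}(c^2H_sH_t-1)X_t^{-1}=c^mH_{w_S}-1 .$$
Thus $X\ne0$ on every $E_j$. Taking determinants, with $c$ at first an indeterminate, gives
$$\det(X|_{E_j})=D_s(c)^2\prod_\eta(1-\eta c^2),\qquad\eta\in\mathsf U_m\setminus\{e^{\pm2\pi\ii j/m}\}.$$
On the two one-dimensional modules $X$ acts by $(1+cv)[m]_{cv}$, where $v=u_s$ or $v=-u_s^{-1}$. At most one of these values is zero, and neither is zero if $c$ is a root of unity.

If $c^{2m}\ne1$, we get $\dim\HH X\ge2(m-1)+1$. If $c^{2m}=1\ne c^2$, then $X$ is invertible on some $E_j$, and $\dim\HH X\ge(m-1)+2+2$. Both bounds exceed $m+1$, so $c^2=1$.

(b) Here $X=1+x_SH_{w_S}$. Let $m$ be odd, so that $|I_\ast|=m+1$. If $x_S^2\ne1$, then $X$ is invertible on every $E_j$ and vanishes on at most one one-dimensional module. This gives $\dim\HH X\ge2m-1$, a contradiction.

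Let $m$ be even, so that $|I_\ast|=m$. On the regular module, $H_{w_S}=(H_sH_t)^{m/2}$ has eigenvalues $-1,1,u_s^m,u_s^{-m}$ with multiplicities $m,m-2,1,1$. So the kernel of $X$ has dimension $m$ only if $x_S=1$.

(c) Let $S=\{t,s,t^\ast\}$. Here $|I_\ast|=10$, and $x_{\{t,t^\ast\}}=1$ by (b). As in \eqref{factor},
$$X=Q(1+g)(1+x_sH_s),\qquad Q:=1+H_tH_{t^\ast},\quad g:=x_sH_sH_tH_{t^\ast}.$$
The last factor of $X$ is invertible, and $X$ vanishes on at most one of the two one-dimensional modules.

On each of the two three-dimensional simple modules, $Q$ has rank $1$. If $Q(1+g)=0$ there, then $x_s\ne0$ and $\ker Q$ is stable under $g$, $H_t$ and $H_{t^\ast}$. It is then a proper nonzero submodule, which is absurd. So $X\neq0$ on both.

On the two-dimensional simple module, $H_t=H_{t^\ast}$ and $Q$ is invertible. Also $H_sH_t^2$ has trace $0$ and determinant $-1$, so $g$ has eigenvalues $\pm x_s$. If $x_s^2\ne1$, we obtain $\dim\HH X\ge1+3+3+4>10$.
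\end{proof}

By an \emph{odd bond} or an \emph{even bond} we mean a pair $\{s,t\}\subseteq S$ with $3\le m_{st}<\infty$ and $m_{st}$ of that parity.

\begin{dfn}\label{adm}
A multiplier $x$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] If $s=s^\ast$, then $x_s\notin\{u_s,-u_s^{-1}\}$.
\item[(A2)] If $\omega=\{s,s^\ast\}\in\Omega$ and $s\ne s^\ast$, then $x_\omega=1$ for $m_{ss^\ast}$ even, and $x_\omega=\pm1$ for $m_{ss^\ast}$ odd.
\item[(A3)] If $s=s^\ast$ and there is an odd bond $\{s,t\}$ with $t=t^\ast$, or with $m_{st}=3$ and $m_{tt^\ast}=2$, then $x_s=\pm1$.
\item[(A4)] If $\{s,t\}$ is an even bond with $s=s^\ast$, $t=t^\ast$ and $m_{st}=2q$, then $\xi=x_sx_t$ satisfies \eqref{xi}.
\end{enumerate}
\end{dfn}

\begin{cor}\label{nec}
The function $x$ of any involution module is an admissible multiplier.
\end{cor}

\begin{proof}
Conditions (A1)--(A4) follow from Remark \ref{values} and Lemmas \ref{even} and \ref{small}. To see that $x$ is a multiplier, it is enough to show that $x_\omega=x_{\omega'}$ when $w_\omega w_{\omega'}$ has odd order. In that case conjugation by $w_{\omega\cup\omega'}$ interchanges $\omega$ and $\omega'$, so $|\omega|=|\omega'|$. For singletons use Lemma \ref{small}(a). Otherwise $x_\omega x_{\omega'}\ne0$ by (A2), and we compare the two reduced words for $w_{\omega\cup\omega'}$ in $W^\ast$.
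\end{proof}

\section{The classification of involution modules}

In this section we prove the converse of Corollary \ref{nec}. Fix an admissible multiplier $x$.

Let $\Phi$ be the root system of the geometric representation, with simple roots $\Pi=\{e_s\}$. We use the usual notation $\Phi_J$, $\Pi_J$. The automorphism $\ast$ acts by $e_s\mapsto e_{s^\ast}$. Each $z\in I_\ast$ gives a linear involution $\theta_z:=z\circ\ast$. The $s$-edge at $z$ goes up if and only if $\theta_ze_s>0$, and it is short if and only if $\theta_ze_s=\pm e_s$.

A \emph{marked pair} is a pair $(\theta_z,e)$ with $e\in\Phi$ and $\theta_ze=-e$. The group $W$ acts on marked pairs by $g(\theta,e)=(g\theta g^{-1},ge)$. A marked pair is \emph{standard} if it equals $(w_K\circ\ast,e_r)$, where $r\in K=K^\ast$, the group $W_K$ is finite, and $w_K\circ\ast$ acts as $-1$ on $\Phi_K$. In that case $\Phi_K$ is the set of all roots negated by $w_K\circ\ast$, because the other positive roots stay positive.

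\begin{lem}[cf.\ \cite{Ri}]\label{std}
Every marked pair is conjugate to a standard one.
\end{lem}

\begin{proof}
Choose a conjugate $(\theta_z,e)$ with $\ell(z)$ minimal. Let $K$ be the left descent set of $z$, so that $W_K$ is finite. For $s\in K$ the $s$-edge at $z$ is short by minimality, so $\theta_ze_s=-e_s$. Then $w_K\theta_z$ sends every simple root to a positive root, whence $\theta_z=w_K\circ\ast$ and $K^\ast=K$. Finally, $W_K$ commutes with $\theta_z$ and can move $e\in\Phi_K$ to a simple root.
\end{proof}

\begin{lem}\label{rigid}
Suppose that $W_J$ is finite and irreducible, and that $J$ contains an even bond. If $g\in W$ and $g\Pi_J\subseteq\Pi$, then $g$ fixes $\Pi_J$ pointwise.
\end{lem}

\begin{proof}
By Deodhar \cite[Proposition 5.5]{De}, $g$ is a product of elementary moves starting from $J$. An elementary move from $J$ is an element $w_Cw_{C\setminus\{r\}}$, where $r\notin J$ and $C$ is the connected component of $r$ in $J\cup\{r\}$, with $W_C$ finite. If $C=\{r\}$, the move fixes $\Pi_J$. Otherwise $C=J\cup\{r\}$ has type $B_n$ or $F_4$. Then $w_C$ and $w_J$ both act as $-1$ on $\Pi_J$, and again the move fixes $\Pi_J$.
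\end{proof}

Let $J$ be connected and $\ast$-stable, with $W_J$ finite and no even bond. Inspection of the diagrams shows that the $\ast$-orbits $\omega\subseteq J$ with $\ell(w_\omega)$ odd are of one of two kinds. Either they are the fixed nodes, which then form a nonempty connected diagram, or there is just one such orbit. So $x$ takes a single value $\epsilon(J)$ on them. By (A2) and (A3), $\epsilon(J)=\pm1$ unless $|J|=1$.

For each even bond between $\ast$-fixed nodes we fix an ordering $(s,t)$. If exactly one of the two values of $x$ has square $-1$, we take it to be $x_t$. By (A1) and (A4), Lemma \ref{even} attaches an involution module to this ordered bond.

\begin{dfn}\label{label}
Given a marked pair, choose a standard conjugate $(w_K\circ\ast,e_r)$, and let $J$ be the connected component of $r$ in $K$. Then $\ast$ acts on $\Pi_J$ as $-w_J$. The \emph{label} of the pair is defined as follows.
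\begin{enumerate}
\item[(i)] If $J$ has no even bond, the label is $(\epsilon(J),1)$.
\item[(ii)] Otherwise $J$ has a unique even bond $(s,t)$, and $\ast$ fixes $J$ pointwise. The element $r$ is conjugate in $W_J$ to exactly one of $s,t$. We take the label of the edge with that letter which ends at $w_{\{s,t\}}$ in the module of Lemma \ref{even}.
\end{enumerate}
\end{dfn}

In both cases the label $(\alpha,\beta)$ satisfies $\beta D_r(\alpha)\ne0$.

\begin{lem}\label{welldef}
The label does not depend on the choice of the standard conjugate.
\end{lem}

\begin{proof}
Suppose that $g$ takes $(w_K\circ\ast,e_r)$ to $(w_{K'}\circ\ast,e_{r'})$. Then $g\Phi_K=\Phi_{K'}$, so $g=g'w$ with $w\in W_K$ and $g'\Pi_K=\Pi_{K'}$. Now $w$ commutes with $w_K\circ\ast$, and $g'w_Kg'^{-1}=w_{K'}$. Hence $g'\in W^\ast$. Also $g'$ maps the component $J$ of $r$ to the component $J'$ of $r'$. In case (i) we get $\epsilon(J)=\epsilon(J')$, because $x$ is a multiplier. In case (ii), Lemma \ref{rigid} gives $J=J'$ and $we_r=e_{r'}$, so $r$ and $r'$ are conjugate in $W_J$.
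\end{proof}

\begin{thm}\label{class}
Let $(W,S,\ast)$ and the weight function $L$ be arbitrary. Every involution module is isomorphic to $\HH X_x$, by a map with $a_1\mapsto X_x$, for an admissible multiplier $x$. Conversely, every admissible multiplier arises from an involution module in this way.
\end{thm}

\begin{proof}
The first statement is Proposition \ref{embed} together with Corollary \ref{nec}.

For the converse, give each long edge the label $(0,1)$. Give each short $s$-edge $z<z'$ the label of the marked pair $(\theta_{z'},e_s)$. Then \eqref{edge} defines operators $H_s$ that satisfy the quadratic relations. Once the braid relations are known, Remark \ref{values} and Lemma \ref{small}(b) show that the multiplier of the module is $x$.

Let $J=\{s,t\}$ with $m_{st}<\infty$. Let $O$ be a connected component of the graph formed by the $s$-edges and the $t$-edges. We must check the braid relation on the span of $O$. Labels are unchanged on passing to a $\ast$-stable standard parabolic subgroup, so we may assume that $S$ is finite.

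Let $z\in O$ have minimal length. Then $z$ is minimal in $W_JzW_{J^\ast}$. Put $K:=\{r\in J\mid\theta_ze_r\in\Pi_J\}$.

\smallskip
\emph{Case 1: $|K|\le1$.} Here $\theta_z$ fixes $\Pi_K$. Consider the elements
$$dyz(d^\ast)^{-1},\qquad y\in W_K,\quad d\in W_J\text{ minimal in }dW_K .$$
By the structure of parabolic double cosets \cite[\S2.1]{GP} they are distinct, of length $2\ell(d)+\ell(y)+\ell(z)$.

Let $r\in J$. If $rd$ is minimal in its coset, the $r$-edge is long and replaces $d$ by $rd$. Otherwise $rd=dr_0$ with $K=\{r_0\}$. Then the $r$-edge is short and replaces $y$ by $r_0y$. Its marked pair is conjugate under $d$ to that of the edge $z<r_0z$, so the two edges have the same label.

Thus these elements form $O$. The map $H_d\otimes a_{yz}\mapsto a_{dyz(d^\ast)^{-1}}$ identifies the span of $O$, with its two operators, with the induced module $\HH_J\otimes_{\HH_K}\bigoplus_y\KK a_{yz}$. So the braid relation holds.

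\smallskip
\emph{Case 2: $K=J$.} We first reduce to finite $W$. The group generated by $\theta_z$, $s$ and $t$ is finite. The interior of the Tits cone is convex, and its points have finite stabilisers in $W$ \cite[\S2.6]{AB}. By averaging, our finite group fixes such a point $dv$, where $v$ lies in the closed fundamental chamber. Let $W_P$ be the stabiliser of $v$, and take $d$ minimal in $dW_P$.

Write $d^{-1}\theta_zd=\theta_{z_0}$. This element fixes $v$, and $\ast$ preserves the chamber. Hence $\ast$ fixes $v$, so $P^\ast=P$ and $z_0\in W_P$. The simple roots $e_s,e_t$ are nonnegative combinations of the positive roots in $d\Pi_P$, so they belong to $d\Pi_P$.

Conjugation by $d^{-1}$ therefore identifies $O$ with a component of the same kind inside $W_P$, for the pair $d^{-1}Jd\subseteq P$. It preserves labels by Lemma \ref{welldef}. It preserves the directions of the edges, since these depend only on signs of roots in $\Phi_J$. So we may assume that $W$ is finite.

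The construction takes direct products to tensor products, so we may assume that $\ast$ permutes the components of $S$ transitively. If there are two components, all edges are long and we have the two-sided regular representation. If $W$ is dihedral of even $m$ and $\ast=\id$, we have the module of Lemma \ref{even}. Two subcases remain, both with $W$ irreducible.

\smallskip
\emph{Subcase 2a: $L$ is constant and all short edges have the same label $(\epsilon,1)$, with $\epsilon=\pm1$.} For $\epsilon=1$ this is the module of Theorem \ref{LVthm}, written in the basis
$$u_s^{-\rho(z)}(u_s+1)^{2\rho(z)-\ell(z)}a_z .$$
The module with $\epsilon=-1$ is obtained from it by changing the signs of all $p_s$, of all $H_s$, and of the basis vectors of odd rank.

This subcase covers every $W$ without an even bond. It covers $F_4$ and the even dihedral groups with $\ast\ne\id$, which have no short edges. Now let $W$ have type $B_n$ $(n\ge3)$ or $F_4$, with $\ast=\id$. By \eqref{xi}, either $\xi=1$ and $L$ is constant, or $\xi=\pm\ii$. If $\xi=1$, then $x$ is a constant $\pm1$ by (A3), and $\kappa=1$, so we are in the present subcase. In type $F_4$, (A3) excludes $\xi=\pm\ii$.

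\smallskip
\emph{Subcase 2b: $W$ has type $B_n$ and $\xi=\pm\ii$.} View $W$ as the group of signed permutations, generated by the sign change $t$ at $1$ and the transpositions $s_j=(j,j+1)$. Then $x_{s_j}=\epsilon=\pm1$ and $x_t=c$, with $c^2=-1$. Since $\xi^2/c=c$, Definition \ref{label} gives the following labels to the short edges $z<z'$:
\begin{equation}\label{Blabels}
\begin{array}{lll}
\text{(I)}&\text{letter $s_j$, with $z(j)=j$ and $z(j+1)=j+1$:}&(\epsilon,1),\\
\text{(II)}&\text{letter $s_j$, with $z(j)=-(j+1)$:}&(-\epsilon,\kappa),\\
\text{(III)}&\text{letter $t$, with $z(1)=1$:}&(c,1).
\end{array}
\end{equation}
Here $\kappa=c\,p_{s_1}/D_t(c)$. Recall that the minimal element $z$ of $O$ permutes the two simple roots of $J$.

Suppose that the letters in $J$ commute. If $z$ swaps the two roots, then $O$ has two elements and the two operators agree on its span. If $z$ fixes both roots, then $O$ is a square. The label of an edge depends only on the values of $z$ at the points moved by its letter. So opposite sides have equal labels, and the operators commute.

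Suppose that $J=\{s_j,s_{j+1}\}$. If $z$ fixes both roots, then it fixes $j,j+1,j+2$, and both short edges of $O$ are of kind (I). Otherwise $z$ sends $j,j+1,j+2$ to $-(j+2),-(j+1),-j$. Then both short edges are of kind (II) and end at the top element, whose basis vector we rescale by $\kappa$. In either case we obtain a module of type $A_2$ from Subcase 2a.

Suppose that $J=\{s_1,t\}$. Then $z$ fixes $1$ and $2$, and the labels on $O$ are exactly those of Lemma \ref{even}. This completes the proof.
\end{proof}

\begin{cor}\label{types}
Let $W$ be irreducible of finite or affine type, with any $\ast$ and any weight function $L$. An involution module exists unless $W$ has type $F_4$ or $\tilde F_4$ and $L$ is not constant. In those cases none exists.
\end{cor}

\begin{proof}
In types $F_4$ and $\tilde F_4$, the multiplier $x=1$ is admissible if $L$ is constant. If $L$ is not constant, then $\ast=\id$, and (A3) gives $\xi=\pm1$ on the even bond. This contradicts \eqref{xi}.

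In the other types, each bond between $\ast$-fixed nodes with $4\mid m$ has an end $t$ lying on no other bond. Choose one such end for each of these bonds and put $x_t:=e^{2\pi\ii/m}$. Let all other values of $x$ be $1$. This multiplier is admissible.
\end{proof}

\section{A Gelfand model when $W$ is of type $B_n$}

Let $W$ have type $B_n$ $(n\ge2)$, with generators $t,s_1,\dots,s_{n-1}$ as above, and let $\ast=\id$. Let $\ell_t(w)$ be the number of letters $t$ in a reduced word for $w$.

\begin{thm}\label{gelfand}
For every weight function, the left ideal generated by
$$\sum_{w\in W}\ii^{\,\ell_t(w)}u_w^{-1}T_w$$
is isomorphic to the involution module with short edges labelled by \eqref{Blabels}, where $\epsilon=1$ and $c=\ii$. It contains every simple $\HH$-module exactly once.
\end{thm}

\begin{proof}
The first statement is a case of Theorem \ref{class}. We have $\kappa=\ii p_{s_1}/(2+\ii p_t)$, and on edges of kind (II) we have $\gamma=2\ii-p_t$. So all matrix entries are regular at $u=1$. By Tits' deformation theorem \cite[\S7.4]{GP}, it suffices to decompose the $\C W$-module obtained at $u=1$. There a long edge swaps its two basis vectors, and the short edges give
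\begin{align*}
&\text{(I)}& s_ja_z&=a_z+a_{z'},& s_ja_{z'}&=-a_{z'},\\
&\text{(II)}& s_ja_z&=-a_z,& s_ja_{z'}&=2\ii a_z+a_{z'},\\
&\text{(III)}& ta_z&=\ii a_z+a_{z'},& ta_{z'}&=2a_z-\ii a_{z'}.
\end{align*}

Let $|z|\in\Sym_n$ be the underlying permutation of $z$. For each $k$, the $a_z$ such that $|z|$ has at least $k$ two-cycles span a submodule. Pass to the associated graded module. There $s_ja_z=-a_z$ if $|z|$ interchanges $j$ and $j+1$, and $s_ja_z=a_{s_jzs_j}$ otherwise.

The span of the $a_z$ with a given $|z|$ is a tensor product of planes, one for each cycle of $|z|$. The sign change at $j$ acts only on the plane of the cycle containing $j$, with eigenvalues $1$ and $-1$. The two sign changes belonging to a two-cycle act in the same way. Diagonalising the sign changes shows that the graded module is
$$\bigoplus_{k=0}^n\Ind_{B_k\times B_{n-k}}^{B_n}\bigl(\mathcal G_k\boxtimes(\mathcal G_{n-k}\otimes\chi)\bigr).$$
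Here $\chi(t)=-1$ and $\chi(s_j)=1$, and $\mathcal G_k$ is inflated from the $\Sym_k$-module
$$\bigoplus_j\Ind_{(\Sym_2\wr\Sym_j)\times\Sym_{k-2j}}^{\Sym_k}(\mathrm{sgn}\boxtimes1),$$
where $\mathrm{sgn}$ is restricted from $\Sym_{2j}$. By \cite{IRS}, after tensoring with the sign character, this last module contains each simple $\C\Sym_k$-module exactly once. The usual construction of the simple $\C W$-modules from bipartitions \cite[\S5.5]{GP} finishes the proof.
\end{proof}

\section{Lusztig's Conjecture \ref{LC} for arbitrary parameters and rings}

We return to an arbitrary commutative ring $R$, and $M$ again denotes the free module carrying the operators \eqref{LV}. For a polynomial $f$ and $z\in I_\ast$, let $f(u)_z$ be the product of the $f(u_s)$, where $s$ runs over the letters of the short edges in a chain to $z$. For equal parameters this is $f(u)^{2\rho(z)-\ell(z)}$.

\begin{thm}\label{ring}
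Let $R$ be any commutative ring and assume \eqref{E}. Then $f(u)_z$ does not depend on the chain, and \eqref{LV} makes $M$ an $\HH$-module. There are an $\HH$-linear map $\mu:M\to\hH$ with $\mu(a_1)=X_\emptyset$, and $R$-linearly independent elements $Y_z\in\hH$ $(z\in I_\ast)$, such that
$$\mu(a_z)=(u-1)_zY_z,\qquad\HH X_\emptyset=\bigoplus_zR\,(u^2-1)_zY_z .$$
In particular,
$$\ker\mu=\bigoplus_z\operatorname{Ann}_R\bigl((u-1)_z\bigr)a_z,\qquad
\mu(M)/\HH X_\emptyset\cong\bigoplus_z\frac{(u-1)_zR}{(u^2-1)_zR}.$$
An isomorphism $M\cong\HH X_\emptyset$ with $a_1\mapsto X_\emptyset$ exists if and only if, for every letter $s$ of a short edge, $u_s+1$ is a unit and $u_s-1$ is not a zero divisor.
\end{thm}

\begin{proof}
Divide $S$ into classes by the equivalence relation generated by conjugacy, by $\ast$, and by the pairs in \eqref{E}. Let $A$ be the Laurent polynomial ring over $\Z$ with one variable $u_s$ for each class, and let $F$ be its field of fractions. On the free $A$-module with basis $\{b_z\}$, define operators by the labels $(0,1)$ on long edges and $(1,1)$ on short edges.

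Let $L$ be a weight function that is constant on the classes. Then $x=1$ is admissible, and every label in Definition \ref{label} equals $(1,1)$. So the specialisation $u_s\mapsto u^{L(s)}$ yields the module constructed in Theorem \ref{class}. These specialisations separate the elements of $A$. Hence the braid relations hold over $A$. Over $F$ we obtain an involution module with $\mu(b_1)=X_\emptyset$.

Transport the form \eqref{form} to this module. By Lemma \ref{tri} and induction on $\rho$, the $b_z$ are pairwise orthogonal, and $d_z:=\langle b_z,b_z\rangle$ is the product of the $p_s$ over the short edges of any chain to $z$. The $p_s$ of different classes are coprime nonunits of $A$. So the number of short edges in each class is independent of the chain. The same then holds for long edges. Indeed, in each class, the number of letters in a reduced word for $z$ is the number of short edges plus twice the number of long edges.

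Let $U_z$ be the product of the $u_s$ over the long edges of a chain to $z$, and put
$$c_z:=U_zd_z^{-1}b_z,\qquad a_z:=(u-1)_zc_z .$$
In the basis $\{c_z\}$, long edges have label $(0,u_s^{-1})$ and short edges have label $(1,p_s)$. Thus all the coefficients lie in $A$, and every $\gamma$ is a unit of $A$. In the basis $\{a_z\}$ the labels are $(0,u_s^{-1})$ and $(1,1+u_s^{-1})$, which is \eqref{LV}.

The elements $Y_z:=\mu(c_z)$ therefore have coefficients in $A$. By Lemma \ref{tri}, if $\rho(y)\ge\rho(z)$, then $Y_y(h_z)$ is a unit of $A$ for $y=z$ and is zero otherwise. By the same lemma, the submodule generated by $b_1$ over $A$ has basis $\{b_z\}$. Finally, $b_z$ is a unit multiple of $(u^2-1)_zc_z$.

Now specialise $A\to R$, coefficient by coefficient. The triangularity just noted keeps the $Y_z$ linearly independent, and the displayed formulas follow. If there is an isomorphism with $a_1\mapsto X_\emptyset$, then $a_1$ generates $M$, so the isomorphism is $\mu$. The map $\mu$ is injective exactly when no $(u-1)_z$ is a zero divisor. In that case its image is $\HH X_\emptyset$ exactly when every $(u+1)_z$ is a unit.
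\end{proof}

For example, take equal parameters over a field of characteristic not $2$. At $u=\pm1$ the ideal $\HH X_\emptyset$ has a basis indexed by the $z$ with $\ell(z)=2\rho(z)$. At $u=1$ the remaining $a_z$ span $\ker\mu$, whereas at $u=-1$ the map $\mu$ is injective.

\begin{lem}\label{lb}
Let $W$ be finite and let $L$ be a weight function for which \eqref{E} fails. Then $\dim\HH X_\emptyset>|I_\ast|$.
\end{lem}

\begin{proof}
Both sides are multiplicative over $\ast$-stable direct factors. They agree on factors satisfying \eqref{E}, by Theorem \ref{ring}. So we may assume that $W$ is irreducible and $\ast=\id$, with a bond $J=\{s,t\}$ such that $m_{st}=2q$, $q$ is even, and $a:=L(s)\ne b:=L(t)$. Then $L$ takes only the values $a$ and $b$.

Let $\zeta:=e^{\pi\ii/(a+b)}$, and let $\mathcal O$ be the local ring of $\C[u]$ at $u=\zeta$. The dimension of $\HH X_\emptyset$ is the rank of the form $B(h,h'):=X_\emptyset(h^\flat h')$, which is defined over $\mathcal O$.

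At $u=\zeta$ we have $p_s=p_t\ne0$. In the basis $\{H_w\}$, the algebra $\HH$ and the element $X_\emptyset$ depend only on $p_s$ and $p_t$. So at this point they agree with those for the equal parameter $\zeta^a\ne\pm1$. By Theorem \ref{ring}, there are $N:=|I_\ast|$ basis elements $h_1,\dots,h_N$ whose Gram matrix $G$ for $B$ is invertible over $\mathcal O$.

Put $E:=\sum_{w\in W_J}u_wH_w$. Then $E^\flat=E$, and $H_wE=u_wE$ for $w\in W_J$. Put
\begin{align*}
\pi&:=\sum_{w\in W_J}u_w=(1+u^a)(1+u^b)[q]_{u^{a+b}},\\
P&:=\sum_{w\in W_J}u_w^2=(1+u^{2a})(1+u^{2b})[q]_{u^{2a+2b}} .
\end{align*}
The element $\pi$ is nonzero, and it vanishes at $\zeta$ because $q$ is even. The element $P$ is a unit of $\mathcal O$ because $a\ne b$.

For $d$ minimal in $dW_J$ and $y\in W_J$ we have $X_\emptyset(H_dH_yE)=u_y\pi$. Hence $B(h_j,E)\in\pi\mathcal O$ for all $j$, while $B(E,E)=P\pi$. The Gram determinant of $h_1,\dots,h_N,E$ is therefore congruent to $P\pi\det G$ modulo $\pi^2$. In particular it is nonzero.
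\end{proof}

\begin{thm}\label{main}
Let $(W,S,\ast)$ be arbitrary and let $L$ be a weight function. The following are equivalent.
\begin{enumerate}
\item Condition \eqref{E} holds.
\item The formulas \eqref{LV} define an $\HH$-module.
\item The formulas \eqref{LV} define an $\HH$-module, and $a_1\mapsto X_\emptyset$ extends to an isomorphism $M\cong\HH X_\emptyset$.
\item Some involution module is isomorphic to $\HH X_\emptyset$ by a map with $a_1\mapsto X_\emptyset$.
\end{enumerate}
If $W$ is finite, they are also equivalent to $\dim\HH X_\emptyset=|I_\ast|$.
\end{thm}

\begin{proof}
Theorem \ref{ring} gives $(1)\Rightarrow(3)$, and (3) implies (2) and (4). For $\xi=1$, condition \eqref{xi} says that $q$ is odd or $L(s)=L(t)$. So (1) means that \eqref{xi} holds with $\xi=1$ on every even bond between $\ast$-fixed nodes.

Under (2), $M$ is an involution module with $x_s=1$ for every $\ast$-fixed $s$. So (A4) gives (1).

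Under (4), let $J=\{s,t\}$ be an even bond between $\ast$-fixed nodes. Then $\HH_JX_\emptyset\cong M_J$ has dimension $m_{st}+2$. The projection $\hH\to\HH_J$ maps it onto $\HH_J\sum_{w\in W_J}H_w$. So Lemma \ref{even} gives (1).

The last assertion follows from (3) and Lemma \ref{lb}.
\end{proof}

\end{document}
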